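\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\D{{\bf D}}
\def\HH{\mathcal{H}}
\def\X{\mathcal{X}}
\def\EE{\mathcal{E}}
\def\GG{\mathcal{G}}
\def\M{Mod(\HH)}
\def\QQ{\bar{\mathbb{Q}}}
\def\Z{\mathbb{Z}}
\newcommand{\head}[1]{\par\vskip .25cm\noindent{\bf #1}\ }
\begin{document}

\title[The mapping class group of the solenoid by descent]
{A proof by descent of the presentation for the baseleaf preserving
mapping class group of the punctured solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnot, Penner and \v Sari\'c presented the baseleaf preserving mapping
class group $\M$ of the punctured solenoid by means of its action on a
complex of triangulations. They deduced that this complex is simply
connected from the cell decomposition of decorated Teichm\"uller space.
We prove their presentation without Teichm\"uller theory, by induction on
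an integer height built from $2\times 2$ determinants.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the presentation, found by Bonnot,
Penner and \v Sari\'c \cite{BPS}, for the baseleaf preserving mapping
class group $\M$ of the punctured solenoid $\HH$. The group can be viewed
as the group of orientation preserving circle homeomorphisms which
commensurate $\Gamma=PSL_2(\Z)$. Penner and \v Sari\'c \cite{PS} had shown
that it is generated by $\Gamma$ and by homeomorphisms associated with
Whitehead moves. Such a move changes an ideal triangulation of the disk
$\D$ by switching the diagonals in one orbit of quadrilaterals under a
finite-index subgroup.

In \cite{BPS}, these triangulations and moves are the vertices and edges
of the {\it triangulation complex} $\X$, whose two-cells are pentagons,
squares and coset cells. Its basepoint is the Farey tesselation $\tau_*$.
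Most of the work lies in the following result.

\head{Theorem 3.1} {\it The complex $\X$ is connected and has trivial
fundamental group.}

\vskip .2cm

Let $\EE$ be the set of edges of $\X$ at $\tau_*$. It splits into the set
$\EE^-$ of edges inverted by some element of $\M$ and its complement
$\EE^+$. For $E\in\EE$, write $\Gamma(E)$ for the isotropy group,
$\Gamma^+(E)$ for the subgroup fixing both ends, and $g_E$ for the
Whitehead homeomorphism. We obtain the main theorem of \cite{BPS}, which
is Theorem 4.3 there. (We refer throughout to the preprint of August 2006.
Remark 4.2 records some small corrections to its formulas.)

\head{Theorem 4.1} {\it The groups $\Gamma$ and $\Gamma(E)$, $E\in\EE$,
together with the elements $g_E$, $E\in\EE^+$, generate $\M$. A complete
set of relations among them consists of: a) the inclusions
$\Gamma(E)<\Gamma$ for $E\in\EE^+$; b) the inclusions
$\Gamma^+(E)<\Gamma$ for $E\in\EE^-$; c) the pentagon, square and coset
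relations} (\ref{pentagon}), (\ref{square}), (\ref{coset}){\it ; d) the
redundancy relations} (\ref{redundancy}).

\vskip .2cm

The proof in \cite{BPS} uses coset cells to push a loop in $\X$ down to a
surface $\D/K$ of finite type. It then appeals to the theorem of Harer
\cite{Ha} and Penner \cite{P1} that ideal cell decompositions of the
surface index a cell decomposition of its decorated Teichm\"uller space,
and puts a null-homotopy in general position. (Hatcher \cite{Hat} gave a
topological proof that the associated arc complex is contractible.) The
presentation is extracted by a theorem of Brown \cite{Bro}, after a study
of the inverted edges.

We keep the reduction to a single group $K$ and replace the remaining
steps. Give the edge from $p/q$ to $r/s$ the length $|ps-qr|$, multiply
the three lengths in each triangle, and sum over the triangles modulo $K$.
This {\it height} is a positive integer. One computation in a
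quadrilateral has two consequences: every tesselation other than $\tau_*$
can be lowered by a move, and two different ways of lowering it close up
in a square or pentagon of lower tesselations. Theorem 3.1 follows by
induction, and a short covering argument gives Theorem 4.1. We use no
Teichm\"uller space or arc complex, and we do not assume that Whitehead
moves connect triangulations. The only theorem quoted is the description
of $\M$ as a group of circle maps, which is also the starting point of
\cite{BPS}.

The ingredients have the following sources. Our lengths are Penner's
lambda lengths for the Ford circles, and Lemma 3.2 is a form of his
relation between simplicial coordinates, volume and convexity in the
convex hull construction \cite{P1}, \cite{EP}. The lowering moves are
those of the flip algorithm of Lawson \cite{La} and Weeks \cite{We}. The
closest earlier argument is that of Tillmann and Wong \cite{TW}, who prove
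with a different integer height that this algorithm terminates, and deduce
that flips connect triangulations. The first step of Lemma 3.3 is the
passage from local to global convexity found there, and the second is
classical reduction of binary forms. Ordering the triangulations of a
polygon by a volume is familiar from secondary polytopes \cite{GKZ}. The
induction is modelled on Newman's diamond lemma \cite{Ne}, and Penner
\cite{P3} has used diamonds of flips to minimize the weight of a measured
lamination. What we add is the observation that this particular height
produces the relations among moves as well as the moves themselves.

\section{Preliminaries}

The {\it punctured solenoid} $\HH$ is obtained as the inverse limit of the
pointed finite unbranched covers of a punctured torus. Its path component
through the basepoint, the {\it baseleaf}, is identified with $\D$. The
group $\M$ consists of the isotopy classes of quasiconformal self maps of
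$\HH$ taking the baseleaf to itself. We need only the following
description.

\head{Theorem 2.1} (\cite{PS}, see \cite[Section 2]{BPS}) {\it Taking
boundary values on the baseleaf identifies $\M$ with the group of
orientation preserving homeomorphisms of $S^1$ which conjugate some
finite-index subgroup of $\Gamma$ onto another.}

\vskip .2cm

Such homeomorphisms are automatically quasisymmetric. They preserve the
set $\QQ=\mathbb{Q}\cup\{\infty\}\subset S^1$ of parabolic fixed points,
and they act on geodesics through the endpoints.

\head{Definition 2.2} A {\it tesselation} is a locally finite ideal
triangulation of $\D$ whose vertex set is $\QQ$ and which is preserved by
a finite-index subgroup of $\Gamma$. (These are the TLC tesselations of
\cite{PS}, \cite{BPS}.) The isotropy group of a tesselation $\tau$ in $\M$
is denoted by $\Gamma(\tau)$.

\vskip .2cm

The Farey tesselation $\tau_*$ joins the reduced fractions $p/q$ and $r/s$
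exactly when $|ps-qr|=1$. The group $\Gamma$ acts simply transitively on
its oriented edges. We distinguish the oriented edge $e_0=(-1,1)$ of
$\tau_*$ in the disk, whose two triangles have third vertices $\pm i$.

We recall the characteristic maps of \cite{P2}, \cite{PS}. Let $e$ be an
oriented edge of a tesselation $\tau$. The dual graphs of $\tau_*$ and
$\tau$ are trivalent trees. Matching $e_0$ with $e$, and then matching
triangles one at a time, gives a bijection of $\QQ$ which preserves cyclic
order. Hence there is a unique orientation preserving homeomorphism
$h=h(\tau,e)$ of $S^1$ taking $(\tau_*,e_0)$ to $(\tau,e)$. By uniqueness,
every orientation preserving homeomorphism which preserves $\tau_*$ lies
in $\Gamma$. If $K<\Gamma$ has finite index and preserves $\tau$, then it
has finitely many orbits of triangles, because $\D/K$ has finite area.
Thus $h^{-1}Kh<\Gamma$ has finitely many orbits of oriented Farey edges,
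so it has finite index, and $h\in\M$. It follows that $\M$ acts
transitively on tesselations, that $\Gamma(\tau_*)=\Gamma$, and that each
$\Gamma(\tau)=h\Gamma h^{-1}$ is commensurable with $\Gamma$.

Let $K$ be a torsion free finite-index subgroup of $\Gamma(\tau)$. It acts
freely on the edges and on the triangles of $\tau$, since their
stabilizers in $\Gamma(\tau)$ are finite.

\head{Definition 2.3} An edge $e$ of $\tau$ is {\it flippable} for $K$ if
its two triangles lie in different $K$-orbits. The $K$-translates of the
quadrilateral formed by these triangles then have disjoint interiors. Let
$e'$ be the other diagonal of this quadrilateral. The {\it Whitehead
move}, or {\it $K$-move}, along $e$ replaces the orbit $Ke$ by $Ke'$.

\vskip .2cm

The result is a $K$-invariant tesselation, and the $K$-move along $e'$
leads back to $\tau$.

\section{The triangulation complex}

The vertices of $\X$ are the tesselations. Two of them span an edge when
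they differ by a Whitehead move. For every vertex $\tau$ and every torsion
free $K<\Gamma(\tau)$ of finite index, two-cells {\it based at $\tau$} are
attached along the following closed paths.

\head{[Pentagon]} Let $e_1,e_2$ be the diagonals of a pentagon made of
three triangles of $\tau$ from distinct $K$-orbits. Perform the $K$-moves
along $e_1,e_2,e_1',e_2',e_1''$.

\head{[Square]} Let $e_1,e_2$ be edges of $\tau$ whose four adjacent
triangles are from distinct $K$-orbits. Perform the $K$-moves along
$e_1,e_2,e_1',e_2'$.

\head{[Coset]} Let $e$ be flippable for $K$, and let $H<K$ have finite
index $k\geq 1$. Perform the $K$-move along $e$, and then the $H$-moves
along the $k$ orbits of $H$ in $Ke'$, in any order.

\vskip .2cm

The group $\M$ acts cellularly on $\X$, and every cell is a translate of
one at $\tau_*$. So this is the complex of \cite[Section 3]{BPS}.

\head{Theorem 3.1} {\it The complex $\X$ is connected and has trivial
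fundamental group.}

\vskip .2cm

The proof rests on three lemmas. Represent each point $p/q\in\QQ$ by the
primitive vector $\pm(p,q)\in\Z^2$, and give the geodesic $uv$ the length
$\lambda(uv)=|\det(u,v)|$. Let $T$ be an ideal triangle with vertices in
$\QQ$, with sides of lengths $\ell_1,\ell_2,\ell_3$, and let $e$ be the
first side. Define the {\it weight} $m(T)$ and a number $\sigma(T,e)$ by
$$
m(T)=\ell_1\ell_2\ell_3,\qquad
\sigma(T,e)=\frac{\ell_2^2+\ell_3^2-\ell_1^2}{\ell_1\ell_2\ell_3}.
$$
Both are $\Gamma$-invariant. If $f$ is the second side, then
\begin{equation}\label{positive}
\sigma(T,e)+\sigma(T,f)=\frac{2\ell_3}{\ell_1\ell_2}>0 .
\end{equation}
When $T$ and $T'$ are adjacent along $e$, put
$\sigma(e)=\sigma(T,e)+\sigma(T',e)$. This is the simplicial coordinate of
\cite{P1}. Finally, let $Q_T$ be the unique quadratic form on
$\mathbb{R}^2$ which equals $1$ at the three vertices of $T$.

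\head{Lemma 3.2} {\it Let $T$ and $T'$ be adjacent along $e$. Each of the
following is a positive multiple of $\sigma(e)$:

\noindent (i) the increase in the total weight of the two triangles when
$e$ is replaced by $e'$;

\noindent (ii) the difference $Q_T(p)-Q_{T'}(p)$, for any $p\in\QQ$ lying
strictly on the $T'$ side of $e$.}

\head{Proof} Let $e=uv$ and $n=\lambda(e)$, and write $(x,y)$ for $xu+yv$.
The two sides of $e$ are given by $xy>0$ and $xy<0$. With a suitable
choice of signs of the vectors, the third vertices of $T$ and $T'$ are
$w=(a,b)$ and $z=(c,-d)$, where $a,b,c,d>0$. The lengths of
$vw,uw,vz,uz,wz$ are $na,nb,nc,nd,n(ad+bc)$. Put
$$
A=\frac{a^2+b^2-1}{ab},\qquad B=\frac{c^2+d^2-1}{cd},
$$
so that $A+B=n\sigma(e)$. The increase in weight is
$$
n^3\big[(ac+bd)(ad+bc)-ab-cd\big]=n^3abcd\,(A+B).
$$
Moreover $Q_T=x^2+y^2-Axy$ and $Q_{T'}=x^2+y^2+Bxy$. Their difference is
$-(A+B)xy$, and $xy<0$ at $p$. $\Box$

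\vskip .2cm

Fix a torsion free subgroup $K<\Gamma$ of finite index. Let
$\X_K\subset\X$ consist of the $K$-invariant tesselations, the $K$-moves,
and the pentagons and squares for $K$. The {\it height} of a vertex $\tau$
of $\X_K$ is the positive integer
$$
W(\tau)=\sum m(T),
$$
where $T$ runs over representatives of the $K$-orbits of triangles of
$\tau$. By Lemma 3.2(i), a $K$-move along $e$ changes $W$ by a positive
multiple of $\sigma(e)$.

\head{Lemma 3.3} {\it Every vertex $\tau\neq\tau_*$ of $\X_K$ admits a
$K$-move which lowers the height.}

\head{Proof} Suppose that $\sigma\geq 0$ on all edges of $\tau$. Let $T$
be a triangle of $\tau$ and let $p\in\QQ$. Take a shortest chain
$T=T_0,\dots,T_r$ of successively adjacent triangles such that $p$ is a
vertex of $T_r$. Then $p$ lies strictly on the $T_{j+1}$ side of the edge
between $T_j$ and $T_{j+1}$, and Lemma 3.2(ii) gives
$$
Q_T(p)=Q_{T_0}(p)\geq\dots\geq Q_{T_r}(p)=1 .
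$$
Thus $Q_T\geq 1$ on all non-zero integer vectors.

For a side $uv$ of $T$, write $Q_T(xu+yv)=x^2+y^2+txy$. Evaluating at
$u\pm v$ shows that $|t|\leq 1$. If $\lambda(uv)>1$, then some integer
vector lies outside $\Z u+\Z v$. Reducing it modulo $\Z u+\Z v$ gives a
non-zero integer vector with $|x|,|y|\leq 1/2$. There $Q_T\leq 3/4$, which
is impossible. So every edge of $\tau$ has length $1$ and $\tau=\tau_*$,
contrary to assumption.

Hence $\sigma(e)<0$ for some edge $e$. If its triangles were $T$ and
$\gamma T$ with $\gamma\in K$, then $e$ and $\gamma^{-1}e$ would be
distinct sides of $T$, and
$\sigma(e)=\sigma(T,e)+\sigma(T,\gamma^{-1}e)$ would be positive by
(\ref{positive}). So $e$ is flippable, and the move along $e$ lowers $W$.
$\Box$

\head{Lemma 3.4} {\it Let $\tau_1\neq\tau_2$ be neighbors of $\tau$ in
$\X_K$ with $W(\tau_1)\leq W(\tau)$ and $W(\tau_2)<W(\tau)$. Then
$\tau_1,\tau,\tau_2$ are consecutive vertices of a square or pentagon of
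$\X_K$ whose other vertices have height less than $W(\tau)$.}

\head{Proof} Let $\tau_1$ and $\tau_2$ arise by the moves along $e$ and
$f$. Then $Ke\neq Kf$, $\sigma(e)\leq 0$ and $\sigma(f)<0$. Each of $e,f$
is adjacent to two distinct orbits of triangles. They cannot share both
orbits, for then $\sigma(e)+\sigma(f)$ would be a sum of two of the
positive expressions (\ref{positive}).

If they share no orbit, they define a square. The changes in height add,
so its fourth vertex has height $W(\tau_1)+W(\tau_2)-W(\tau)<W(\tau)$.

If they share one orbit, translate $f$ by $K$ so that $e$ and $f$ are
sides of one triangle. They then define a pentagon cell. Label the ideal
vertices $p_0,\dots,p_4$ consecutively so that $e=02$ and $f=03$, where we
abbreviate $p_j$ to $j$. The five vertices of the cell have diagonals
$$
\tau:\{02,03\},\quad \tau_1:\{13,03\},\quad \tau_3:\{13,14\},\quad
\tau_4:\{24,14\},\quad \tau_2:\{24,02\}.
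$$
Applying Lemma 3.2(ii) across $e$ and $f$ in $\tau$, we find
$$
Q_{034}(p_1)<Q_{023}(p_1)\leq Q_{012}(p_1)=1,\qquad
Q_{012}(p_4)\leq Q_{023}(p_4)<Q_{034}(p_4)=1 .
$$
Since $Q_{013}(p_1)=1=Q_{024}(p_4)$, the same lemma shows that
$\sigma(03)<0$ in $\tau_1$ and $\sigma(02)<0$ in $\tau_2$. Therefore
$W(\tau_3)<W(\tau_1)\leq W(\tau)$ and $W(\tau_4)<W(\tau_2)<W(\tau)$.
$\Box$

\head{Proof of Theorem 3.1} We first treat $\X_K$. At each vertex
$\tau\neq\tau_*$ choose one lowering edge, by Lemma 3.3. Following the
chosen edges from any vertex leads to $\tau_*$. So $\X_K$ is connected and
$\tau_*$ is its unique lowest vertex. The chosen edges form a spanning
tree, because a highest vertex on a cycle would have two of them
descending from it.

Each edge of $\X_K$, closed up through the tree, represents an element of
$\pi_1(\X_K)$, and these elements generate. We show that an edge
$\{\tau,\tau_1\}$ with $W(\tau_1)\leq W(\tau)$ represents the identity, by
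lexicographic induction on the pair $(W(\tau),W(\tau_1))$. Here
$\tau\neq\tau_*$, so let $\{\tau,\tau_2\}$ be the edge chosen at $\tau$.
If $\tau_1=\tau_2$, we are done. Otherwise take the cell of Lemma 3.4. Its
edge $\{\tau,\tau_2\}$ lies in the tree. Consider its edges not containing
$\tau$. If $W(\tau_1)<W(\tau)$, each of them has both ends lower than
$\tau$. If $W(\tau_1)=W(\tau)$, each has one end lower than $\tau$ and
neither end higher. In both cases they represent the identity by
induction, and hence so does $\{\tau,\tau_1\}$. Thus $\X_K$ is simply
connected.

Since $\Gamma$ has a torsion free subgroup of finite index, every vertex
of $\X$ lies in some $\X_K$. So $\X$ is connected. Consider a closed
edge-path at $\tau_*$ whose edges are moves for the groups
$K_1,\dots,K_n$. These groups are commensurable with $\Gamma$, so the
torsion free group $K=\Gamma\cap K_1\cap\dots\cap K_n$ has finite index in
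$\Gamma$ and in each $K_j$. As in \cite{BPS}, a coset cell for $K<K_j$
deforms the $j$-th edge to a path of $K$-moves. The resulting loop lies in
$\X_K$, where it contracts. $\Box$

\section{Presentation of $\M$}

We first make the generators and relations explicit. Orient each
$E=(\tau_*,\tau)\in\EE$ away from $\tau_*$. The group
$\Gamma^+(E)=\Gamma\cap\Gamma(\tau)$ is the largest subgroup $K'$ of
$\Gamma$ preserving $\tau$. It equals $\Gamma(E)$ if $E\in\EE^+$, and it
has index two in $\Gamma(E)$ if $E\in\EE^-$.

An oriented edge of a tesselation is {\it carried} through a Whitehead
move as follows. If it survives the move, it is left alone. If it is
removed, each endpoint advances counterclockwise to the next corner of its
quadrilateral. This rule commutes with the action of $\M$. For
$E=(\tau_*,\tau)$, the {\it Whitehead homeomorphism} is $g_E=h(\tau,e)$,
where $e$ is obtained by carrying $e_0$. Thus $e=e_0$ if $e_0\in\tau$, and
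$e=(-i,i)$ otherwise.

For $E\in\EE^-$, the element $g_E$ is not a separate generator. Choose
$t_E\in\Gamma(E)-\Gamma^+(E)$. Then $c_E=t_E^{-1}g_E$ fixes $\tau_*$, so
it lies in $\Gamma$. In the relations below, $g_E$ stands for the word
$t_Ec_E$.

An edge-path $\tau_*=\tau_0,\tau_1,\dots,\tau_n$ determines recursively
$$
E_j=(g_1\cdots g_{j-1})^{-1}(\tau_{j-1},\tau_j)\in\EE,\qquad g_j=g_{E_j}.
$$
By induction, $g_1\cdots g_j$ takes $\tau_*$ to $\tau_j$, and it takes
$e_0$ to the edge obtained by carrying $e_0$ through the first $j$ moves.
For a closed path, $g_1\cdots g_n$ is therefore the element of $\Gamma$
which sends $e_0$ to the edge carried all the way around.

Write $\gamma_{e_0,e}$ for the element of $\Gamma$ sending $e_0$ to the
oriented edge $e$, and $s_{e_0}$ for the involution reversing $e_0$.
Consider the two-cells based at $\tau_*$. Going around a pentagon
exchanges its diagonals. If $e_0\in Ke_1\cup Ke_2$, we translate the
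pentagon by $K$ so that $e_0$ is a diagonal. This gives
\begin{equation}\label{pentagon}
g_1\cdots g_5=
\begin{cases}
id & \text{if } e_0\notin Ke_1\cup Ke_2,\\
\gamma_{e_0,\bar e_2} & \text{if } e_0=e_1,\\
\gamma_{e_0,\bar e_1} & \text{if } e_0=e_2,
\end{cases}
\end{equation}
where $\bar e_j$ is $e_j$ with the carried orientation. Explicitly, number
the corners $0,\dots,4$ counterclockwise, starting at the common endpoint
of $e_1$ and $e_2$. If $e_1$ joins $0$ and $2$, the five moves carry
$02\mapsto 30$ and $03\mapsto 20$. If $e_1$ joins $0$ and $3$, they carry
$03\mapsto 02$ and $02\mapsto 30$. Reversing an edge reverses its image.

Around a square or coset cell, $e_0$ is either untouched or flipped twice
in the same quadrilateral, which reverses it. A square gives
\begin{equation}\label{square}
g_1\cdots g_4=
\begin{cases}
id & \text{if } e_0\notin Ke_1\cup Ke_2,\\
s_{e_0} & \text{otherwise},
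\end{cases}
\end{equation}
and a coset cell with $[K:H]=k$ gives
\begin{equation}\label{coset}
g_1\cdots g_{k+1}=
\begin{cases}
id & \text{if } e_0\notin Ke,\\
s_{e_0} & \text{otherwise}.
\end{cases}
\end{equation}
Finally, let $\gamma\in\Gamma$, $E\in\EE$ and $E'=\gamma(E)$. The maps
$\gamma g_E$ and $g_{E'}$ take $\tau_*$ to the same tesselation, so
\begin{equation}\label{redundancy}
\gamma\, g_E=g_{E'}\,\gamma',
\end{equation}
where $\gamma'\in\Gamma$ is determined by
$\gamma'(e_0)=g_{E'}^{-1}\gamma g_E(e_0)$.

\head{Theorem 4.1} {\it Form the free product of $\Gamma$, the groups
$\Gamma(E)$ for $E\in\EE$, and the free group on the symbols $g_E$ for
$E\in\EE^+$. Then $\M$ is its quotient by the following relations:

\noindent a) for $E\in\EE^+$, the identification of $\Gamma(E)$ with the
subgroup $K'<\Gamma$ preserving the terminal vertex of $E$;

\noindent b) for $E\in\EE^-$, the identification of $\Gamma^+(E)$ with the
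subgroup $K'<\Gamma$ preserving the terminal vertex of $E$;

\noindent c) the relations} (\ref{pentagon}), (\ref{square}) {\it and}
(\ref{coset}) {\it for all two-cells based at $\tau_*$;

\noindent d) the relations} (\ref{redundancy}) {\it for all
$\gamma\in\Gamma$ and $E\in\EE$.}

\head{Proof} We use the covering argument which underlies \cite{Ma} and
\cite{Bro}. Let $\GG$ be the quotient group. All the relations hold in
$\M$, so there is a natural homomorphism $\pi:\GG\to\M$. It is the
identity on $\Gamma$, which we may therefore regard as a subgroup of
$\GG$. For $E\in\EE$, let $x_E\in\GG$ be the element represented by the
symbol or word $g_E$. By a) and b), and since $t_E=x_Ec_E^{-1}$ for
$E\in\EE^-$, the group $\GG$ is generated by $\Gamma$ and the $x_E$.

Define a graph $Y$ with vertex set $\GG/\Gamma$ by declaring the neighbors
of $x\Gamma$ to be the cosets $xx_E\Gamma$, for $E\in\EE$. By d), this set
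of neighbors does not depend on the representative $x$. Relation
(\ref{coset}) with $k=1$ provides for each $E$ an edge $F\in\EE$ with
$x_Ex_F\in\Gamma$, so being a neighbor is symmetric. The group $\GG$ acts
on $Y$. The component of the vertex $\Gamma$ is preserved by $\Gamma$ and
by every $x_E$, so $Y$ is connected.

Put $\Phi(x\Gamma)=\pi(x)(\tau_*)$. Then $\Phi(xx_E\Gamma)$ is the
terminal vertex of $\pi(x)(E)$. Thus $\Phi$ maps the neighbors of each
vertex bijectively onto the neighbors of its image, and it is a covering
of the one-skeleton of $\X$. A two-cell based at $\Phi(x\Gamma)$ is the
image under $\pi(x)$ of a two-cell based at $\tau_*$. If $E_1,\dots,E_n$
are the edges determined by the boundary of the latter, then the boundary
of the former lifts to
$$
x\Gamma,\quad xx_{E_1}\Gamma,\quad\dots,\quad
xx_{E_1}\cdots x_{E_n}\Gamma .
$$
This path is closed by c). Hence $\Phi$ extends to a connected covering of
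$\X$, and by Theorem 3.1 it is bijective on vertices. The vertex set of
$\X$ is $\M/\Gamma$. So $\pi$ induces a bijection
$\GG/\Gamma\to\M/\Gamma$ and is the identity on $\Gamma$. It is therefore
an isomorphism. $\Box$

\head{Remark 4.2} Our formulas differ from those of the preprint
\cite{BPS} in four small ways.

(i) In d), the preprint has $\gamma(e_0)$ in place of $\gamma g_E(e_0)$.
These agree when $e_0$ survives the move $E$. Otherwise $\gamma(e_0)$ is
not an edge of the terminal tesselation of $E'$, and the factor $g_E$ is
needed.

(ii) A coset cell has $k+1$ edges, so (\ref{coset}) has $k+1$ factors
rather than $k$. Its two cases depend on the orbit $Ke$, not on the
representative $e$.

(iii) The orientation of $\bar e_j$ in (\ref{pentagon}) depends on the
position of the pentagon, and we have listed all cases.

(iv) For $E\in\EE^-$, the preprint takes $g_E$ to be an inversion of $E$,
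but computes the relations with $g_E$ normalized at $e_0$. The factor
$c_E$ reconciles these conventions. In fact, the proof above applies to
any choice of elements $g_E$ taking $\tau_*$ to the terminal vertex of
$E$, provided that each right side in c) is the value in $\Gamma$ of the
product on the left.

\head{Remark 4.3} It is also shown in \cite{BPS} that $t_E$ can be chosen
of order four. We did not need this, but it can be seen directly. If $E$
is the $K$-move along $e$, then an inversion $t$ of $E$ exchanges $Ke$ and
$Ke'$. After composing with an element of $K$, we have $t(e)=e'$ as
unoriented edges. Since $t$ preserves crossings, $t(e')=e$. So $t$ shifts
the corners of the quadrilateral by one step, and $t^2\in\Gamma$ is the
involution reversing $e$.

\section{No central elements}

The action on the circle also gives \cite[Theorem 5.1]{BPS}, by a standard
argument.

\head{Theorem 5.1} {\it Only the identity of $\M$ commutes with every
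element of $\Gamma$. In particular, the center of $\M$ is trivial.}

\head{Proof} Each $p\in\QQ$ is the only fixed point on $S^1$ of some
parabolic $\gamma\in\Gamma$. If $h$ commutes with $\gamma$, then $\gamma$
fixes $h(p)$, so $h(p)=p$. As $\QQ$ is dense in $S^1$, we get $h=id$.
$\Box$

\begin{thebibliography}{99}

\bibitem{BPS} S. Bonnot, R. C. Penner and D. \v Sari\'c, {\it A
presentation for the baseleaf preserving mapping class group of the
punctured solenoid}, Algebr. Geom. Topol. 7 (2007), 1171--1199. Preprint
arXiv:math/0608066, August 2006.

\bibitem{Bro} K. S. Brown, {\it Presentations for groups acting on
simply-connected complexes}, J. Pure Appl. Algebra 32 (1984), 1--10.

\bibitem{EP} D. B. A. Epstein and R. C. Penner, {\it Euclidean
decompositions of noncompact hyperbolic manifolds}, J. Differential Geom.
27 (1988), 67--80.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\it
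Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem{Ha} J. L. Harer, {\it The virtual cohomological dimension of the
mapping class group of an orientable surface}, Invent. Math. 84 (1986),
157--176.

\bibitem{Hat} A. Hatcher, {\it On triangulations of surfaces}, Topology
Appl. 40 (1991), 189--194.

\bibitem{La} C. L. Lawson, {\it Software for $C^1$ surface interpolation},
in Mathematical Software III, Academic Press, 1977, 161--194.

\bibitem{Ma} A. M. Macbeath, {\it Groups of homeomorphisms of a simply
connected space}, Ann. of Math. 79 (1964), 473--488.

\bibitem{Ne} M. H. A. Newman, {\it On theories with a combinatorial
definition of ``equivalence''}, Ann. of Math. 43 (1942), 223--243.

\bibitem{P1} R. C. Penner, {\it The decorated Teichm\"uller space of
punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{P2} R. C. Penner, {\it Universal constructions in Teichm\"uller
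theory}, Adv. Math. 98 (1993), 143--215.

\bibitem{P3} R. C. Penner, {\it Tropicalized lambda lengths, measured
laminations and convexity}, arXiv:1106.2693.

\bibitem{PS} R. C. Penner and D. \v Sari\'c, {\it Teichm\"uller theory of
the punctured solenoid}, Geom. Dedicata 132 (2008), 179--212.

\bibitem{TW} S. Tillmann and S. Wong, {\it An algorithm for the Euclidean
cell decomposition of a cusped strictly convex projective surface},
arXiv:1512.01645.

\bibitem{We} J. R. Weeks, {\it Convex hulls and isometries of cusped
hyperbolic 3-manifolds}, Topology Appl. 52 (1993), 127--149.

\end{thebibliography}

\end{document}
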